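\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{completeness}{Completeness Theorem}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Ch}{\mathsf{Ch}}

\title[Andr\'e-Quillen completeness]{Andr\'e-Quillen completeness follows from\\ the bar-cobar resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Donovan's theorem that a connected simplicial commutative algebra over a field agrees with its Andr\'e-Quillen completion. In place of the powers of the augmentation ideal, we filter the associative bar-cobar resolution. The only connectivity estimate then needed is the one for tensor powers, which is the K\"unneth theorem.
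\end{abstract}

\maketitle

Fix a field $k$, and write $\calC$ for the category of non-unital commutative $k$-algebras and $s\calC$ for the model category of simplicial objects in $\calC$ \cite{QuillenHA}. To each $X\in s\calC$, Radulescu-Banu \cite{RB} attached a cosimplicial resolution $\calX^\bullet$, coaugmented by a cofibrant replacement $cX$. Its totalization $X^\wedge:=\Tot\calX^\bullet$ is the \emph{Andr\'e-Quillen completion} of $X$. We give a new proof of the following result, which he conjectured and Donovan \cite{Donovan} established.

\begin{completeness}
For every $X\in s\calC$ with $\pi_0X=0$, the natural maps $X\leftarrow cX\to X^\wedge$ are weak equivalences.
\end{completeness}

Donovan follows the method of Bousfield and Kan \cite{BKring}. He builds an Adams tower, compares it with $\calX^\bullet$ through cubical diagrams, replaces it by a tower of iterated simplicial bar constructions, and uses a twisting lemma to reduce to the connectivity of the powers of an algebra. Ching and Harper \cite{CH} prove the analogous theorem for operadic algebras in spectra, by estimating the connectivity of cubes.

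The shortest route that we know of in the literature uses the adic tower; for versions of it in several settings, see Harper and Hess \cite{HH}, Brantner and Mathew \cite{BM} and Heuts \cite{Heuts}. In the present setting it runs as follows. Filter each term of $\calX^\bullet$ by its powers. The layers are functors of the indecomposables, so an extra codegeneracy contracts them. To pass to the limit, invoke Quillen's theorem that the $p^{\text{th}}$ power of a connected cofibrant algebra is $(p-1)$-connected \cite[\S6]{QuillenRings}. The difficulty lies in that theorem, of which \cite{Faridian} gives a full account. It also underlies Donovan's estimates, together with Dold and Puppe's theorem on the connectivity of symmetric powers \cite{DP}.

We keep the formal outline of the adic argument and remove the need for both theorems. The point is to resolve an algebra $A$ by the cobar construction on its \emph{associative} bar complex, and to filter this resolution instead of $A$. The stages of the filtration are built from plain tensor powers of $A$, so their connectivity is immediate. The homology of each layer is still a functor of the indecomposables when $A$ is free, because the Tor algebra of a polynomial ring is exterior. Nothing else about commutative algebras enters. In particular we need no spectral sequence of powers, cubical diagrams, twisting lemma or change of cofibrant replacement.

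The tools themselves are old. Forming a tower for an arbitrary functor, and proving it pro-zero, is the approach of \cite{BKring,Donovan}. The bar-cobar resolution is classical \cite{HMS}. Our use of truncations in Lemma \ref{lem:Q} is modelled on the way descent is passed from exterior powers of the cotangent complex to Hochschild homology in \cite[\S3]{BMS}. What we add is the observation that together they give the theorem directly.

Section \ref{sec:res} records three properties of $\calX^\bullet$. Sections \ref{sec:tower} and \ref{sec:tot} are formal, and Section \ref{sec:cobar} contains the filtration and the proof of the theorem. The appendix recalls the Tor computation.

\section{Radulescu-Banu's resolution}\label{sec:res}

Let $Q:\calC\to\Vect$ be the indecomposables functor $A\mapsto A/A^2$. Its right adjoint $K$ gives a vector space the zero product. Thus $QK=\id$, and the unit $\eta:\id\to KQ$ satisfies $Q\eta=\id$. Both functors act degreewise on simplicial objects. The small object argument provides a cofibrant replacement $\epsilon:c\to\id$ on $s\calC$, which is a comonad with diagonal $\psi:c\to cc$ \cite{RB}. The resolution has terms
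\[\calX^s=c(KQc)^{s+1}X\qquad(s\geq-1).\]
For $0\leq i\leq s$, the coface $d^i:\calX^{s-1}\to\calX^s$ applies $c\eta c\circ\psi:c\to cKQc$ to the $i^{\text{th}}$ copy of $c$, counting from the left and starting at $0$. The codegeneracies are induced by $\theta:=Q\epsilon K:QcK\to\id$.

Let $\calP\subset\calC$ be the full subcategory of retracts of free algebras. \emph{From now on $X$ is connected}, meaning that $\pi_0X=0$.

\begin{lem}\label{lem:res}
The resolution has the following properties.
\begin{enumerate}
\item Each $\calX^s$ is a simplicial object of $\calP$.
\item Each $\calX^s$ is connected.
\item There are maps of simplicial vector spaces $h:Q\calX^s\to Q\calX^{s-1}$, for $s\geq0$, such that $hd^0=\id$ and $hd^i=d^{i-1}h$ for $i\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Attaching a cell adjoins polynomial generators in each simplicial degree, so (1) holds for any cofibrant object. For (2), note that $c$ preserves $\pi_0$ and that $\eta$ is surjective.

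For (3), we have $Q\calX^s=QcK(Q\calX^{s-1})$, and we take $h=\theta$. For $i\geq1$ the map $Qd^i$ is $QcK(Qd^{i-1})$, so $hd^i=d^{i-1}h$ by naturality of $\theta$. Finally, $hd^0$ is a component of
\[Q(\epsilon KQc\circ c\eta c\circ\psi)=Q(\eta c\circ\epsilon c\circ\psi)=Q\eta c=\id.\qedhere\]
\end{proof}

\section{The tower of a functor}\label{sec:tower}

Let $\Ch$ be the category of non-negatively graded chain complexes of vector spaces, and let $F:\calP\to\Ch$ be a functor. Applying $F$ to $\calX^s$ in each simplicial degree, and taking the alternating sum of the faces, gives a first quadrant double complex. Write $|F\calX^s|$ for its total complex and $\partial$ for the total differential. With $\delta=\sum_i(-1)^iF(d^i)$, we obtain for each $t\geq0$ a finite complex of complexes
\[|F\calX^{-1}|\xrightarrow{\ \delta\ }|F\calX^{0}|\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }|F\calX^{t}|.\]
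Let $T_tF$ be its total complex:
\[(T_tF)_n=\bigoplus_{s=-1}^{t}|F\calX^s|_{n+s},\qquad D=\delta+(-1)^s\partial\ \text{ on column }s,\]
where $\delta$ is zero on column $t$. Discarding the last column gives surjections $T_{t+1}F\to T_tF$. We call $F$ \emph{null} if the homology of this tower is pro-zero. That is, for all $n\in\mathbb{Z}$ and $t\geq0$ there is a $t'\geq t$ such that $H_nT_{t'}F\to H_nT_tF$ is zero.

The construction $T_t$ is exact in $F$. It also takes objectwise quasi-isomorphisms to quasi-isomorphisms, since $|F\calX^s|$ does and there are finitely many columns. So nullity is invariant under natural quasi-isomorphisms.

\begin{lem}\label{lem:filt}
Let $F=F^0\supset F^1\supset\cdots$ be a filtration by subfunctors. Suppose that each $F^p/F^{p+1}$ is null, and that $H_m|F^p\calX^s|=0$ for all $s$ and all $m<p$. Then $F$ is null.
\end{lem}

\begin{proof}
By the long exact homology sequence, an extension of null functors is null. Hence each $F/F^p$ is null. Given $n$ and $t$, choose $p>n+t$. Then $H_{n+s}|F^p\calX^s|=0$ for all $s\leq t$, so $H_nT_tF^p=0$, and
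\[H_nT_tF\longrightarrow H_nT_t(F/F^p)\]
is injective. Any $t'$ that works for $F/F^p$ therefore works for $F$.
\end{proof}

\begin{lem}\label{lem:Q}
Suppose that for each $j$ there is a functor $G_j:\Vect\to\Vect$, not necessarily additive, and a natural isomorphism $H_jF(A)\cong G_j(QA)$ for $A\in\calP$. Then $F$ is null.
\end{lem}

\begin{proof}
First let $F$ be $G_jQ$, concentrated in degree $j$. Put $\sigma=G_j(h)$ on the columns $s\geq0$, and $\sigma=0$ on column $-1$. By Lemma \ref{lem:res}(3), $\sigma$ commutes with $\partial$, and $\delta\sigma+\sigma\delta=\id$ before truncation. Regard $\sigma$ as a map $T_{t+1}F\to T_tF$ of degree one. Then $D\sigma+\sigma D$ is the identity on the columns $s\leq t$ and zero on column $t+1$. So each map in the tower is null-homotopic, and $F$ is null.

In general, let $F^j\subset F$ be the truncation which agrees with $F$ above degree $j$, consists of the cycles in degree $j$, and is zero below. Then $|F^j\calX^s|$ is zero below degree $j$. The quotient $F^j/F^{j+1}$ maps by a natural quasi-isomorphism to $H_jF$ placed in degree $j$, so it is null by the first case. Now apply Lemma \ref{lem:filt}.
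\end{proof}

\section{Relationship between the tower and the completion}\label{sec:tot}

Let $U:\calP\to\Ch$ send an algebra to its underlying vector space, placed in degree zero.

\begin{prop}\label{prop:tot}
If $U$ is null, then $cX\to X^\wedge$ is a weak equivalence.
\end{prop}

We use the standard description of the totalization of a cosimplicial simplicial abelian group $Y^\bullet$. Let $\Pi Y$ be its product total complex, with $(\Pi Y)_n=\prod_{s\geq0}Y^s_{n+s}$. Then there are natural isomorphisms
\begin{equation}\label{eq:tot}
\pi_n\Tot Y^\bullet\cong H_n(\Pi Y)\qquad(n\geq0);
\end{equation}
see \cite[\S2]{Bousfield}. It does not matter whether one normalizes, as this changes $\Pi Y$ by a natural chain homotopy equivalence. Totalizations in $s\calC$ are formed on underlying simplicial vector spaces, so \eqref{eq:tot} applies to $\calX^\bullet$. (They are also homotopy limits, because cosimplicial simplicial groups are Reedy fibrant \cite[X.4.9]{BKbook}.)

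\begin{proof}[Proof of Proposition \ref{prop:tot}]
Put $T=\lim_tT_tU$. As the maps in the tower are surjective, there is a Milnor exact sequence \cite[3.5.8]{Weibel}
\[0\to{\lim_t}^1H_{n+1}T_tU\to H_nT\to\lim_tH_nT_tU\to0.\]
Both $\lim$ and $\lim^1$ vanish on pro-zero towers, so $T$ is acyclic. By construction, $T$ is the mapping cone of the coaugmentation $|UcX|\to\Pi\calX$, which is therefore a quasi-isomorphism. Applying the naturality of \eqref{eq:tot} to the map from the constant cosimplicial object $cX$ to $\calX^\bullet$, we find that $\pi_*cX\to\pi_*X^\wedge$ is an isomorphism.
\end{proof}

\section{Connectivity in the bar-cobar resolution}\label{sec:cobar}

It remains to establish the following.

\begin{prop}\label{prop:null}
The functor $U$ is null.
\end{prop}

\noindent We prove this below, after noting that it finishes the argument.

\begin{proof}[Proof of the Completeness Theorem]
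The map $cX\to X$ is a weak equivalence by construction, and $cX\to X^\wedge$ is one by Propositions \ref{prop:tot} and \ref{prop:null}.
\end{proof}

For an algebra $A$, consider words in $n\geq1$ letters from $A$, with either a bar or a comma in each of the $n-1$ gaps, such as $(a_1|a_2\,,\,a_3|a_4|a_5)$. Words are multilinear in their letters, and the degree of a word is its number of bars. They span the graded vector space
\[W(A)=\bigoplus_{n\geq1}A^{\otimes n}\otimes J^{\otimes(n-1)},\]
where $J$ has as basis a bar in degree $1$ and a comma in degree $0$. Let $m_i$ delete the $i^{\text{th}}$ bar of a word and multiply the two letters beside it. Let $e_i$ turn the $i^{\text{th}}$ bar into a comma. On words of degree $j$, set
\[d=\sum_{i=1}^{j}(-1)^{i-1}(m_i-e_i).\]
For example, $d(a|b)=(ab)-(a\,,b)$. Since $A$ is associative, we have $\alpha_i\beta_l=\beta_{l-1}\alpha_i$ for $i<l$ and $\alpha,\beta\in\{m,e\}$, and so $d^2=0$. This defines a functor $W:\calP\to\Ch$. It is the cobar construction on the bar construction of $A$.

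\begin{lem}\label{lem:resolution}
The inclusion $U\to W$ of the one-letter words is a quasi-isomorphism.
\end{lem}

\begin{proof}
The words with at most $n$ letters span subcomplexes which exhaust $W(A)$, the first being $A$. On the successive quotients the $m_i$ vanish. So the $n^{\text{th}}$ quotient is the complex $A^{\otimes n}\otimes J^{\otimes(n-1)}$, where the differential of $J$ sends the bar to minus the comma. As $J$ is acyclic, so is this quotient for $n\geq2$.
\end{proof}

The differential never removes a comma, so the words with at least $p$ commas span a subfunctor $W^p\subset W$. We check the two hypotheses of Lemma \ref{lem:filt} for the filtration $W=W^0\supset W^1\supset\cdots$.

\begin{lem}\label{lem:layers}
Each $W^p/W^{p+1}$ is null.
\end{lem}

\begin{proof}
The quotient $B=W/W^1$ is the bar complex: $B_j(A)=A^{\otimes(j+1)}$, with differential $\sum_i(-1)^{i-1}m_i$. For $A\in\calP$ there is a natural isomorphism $H_jB(A)\cong\Lambda^{j+1}QA$ (Proposition \ref{prop:koszul}).

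On $W^p/W^{p+1}$ the $e_i$ vanish, and cutting a word at its $p$ commas gives an isomorphism of complexes $W^p/W^{p+1}\cong B^{\otimes(p+1)}$. By the K\"unneth theorem,
\[H_j(W^p/W^{p+1})(A)\cong\bigoplus_{j_0+\cdots+j_p=j}\Lambda^{j_0+1}QA\otimes\cdots\otimes\Lambda^{j_p+1}QA\]
naturally in $A\in\calP$. This is a functor of $QA$, so Lemma \ref{lem:Q} applies.
\end{proof}

\begin{lem}\label{lem:conn}
$H_m|W^p\calX^s|=0$ for all $s$ and all $m\leq p$.
\end{lem}

\begin{proof}
A word with at least $p$ commas has more than $p$ letters. So in each degree $j$, the functor $W^p_j$ is a direct sum of functors $A\mapsto A^{\otimes n}$ with $n>p$. By the Eilenberg-Zilber and K\"unneth theorems,
\[\pi_*\bigl((\calX^s)^{\otimes n}\bigr)\cong(\pi_*\calX^s)^{\otimes n},\]
and this is zero below degree $n$ because $\calX^s$ is connected. Hence $\pi_q(W^p_j\calX^s)=0$ for all $j\geq0$ and $q\leq p$. The total complex of this first quadrant double complex therefore has no homology in degrees $\leq p$.
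\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:null}]
Lemmas \ref{lem:layers} and \ref{lem:conn} show that $W$ is null, by Lemma \ref{lem:filt}. Then $U$ is null by Lemma \ref{lem:resolution}.
\end{proof}

\begin{rem*}
The argument also controls the Tot tower. Normalized cochains are a natural direct summand of all cochains, so the normalized version of $\{T_tU\}$ has pro-zero homology as well. The analogue of \eqref{eq:tot} for $\Tot_t$ \cite[\S2]{Bousfield} then shows that $\pi_nX\to\{\pi_n\Tot_t\calX^\bullet\}_t$ is a pro-isomorphism for each $n$. Donovan obtains this with an explicit linear bound on the rate of convergence, which the theorem does not require and which we have not pursued.
\end{rem*}

\appendix
\section{The bar complex of a free algebra}

The following computation is classical; compare \cite[\S4.5]{Weibel}. We recall the proof in order to make the naturality visible.

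\begin{prop}\label{prop:koszul}
For $A\in\calP$ and $j\geq0$ there is an isomorphism $\Lambda^{j+1}QA\cong H_jB(A)$, natural with respect to all algebra maps.
\end{prop}

\begin{proof}
Let $R=k\oplus A$ be the associated augmented algebra. The normalized bar resolution identifies $H_jB(A)$ with $\Tor^R_{j+1}(k,k)$, and in particular $\Tor_1^R(k,k)=QA$. As $R$ is commutative, the shuffle product makes $\Tor_*^R(k,k)$ a graded algebra, naturally in $R$. The square of an element $a$ of $\Tor_1$ is $(a|a)-(a|a)=0$. So there is a natural algebra map
\[\Lambda^*QA\longrightarrow\Tor_*^R(k,k).\]
It is an isomorphism for $R=k[x]$, as the resolution $0\to R\xrightarrow{x}R\to k\to0$ shows. Both sides take tensor products of augmented algebras to tensor products, and both commute with filtered colimits. The map is thus an isomorphism for every polynomial ring, and by naturality for every retract of one.
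\end{proof}

\end{document}
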